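\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\renewcommand\P{{\mathbb P}}
\newcommand\E{{\mathbb E}}
\newcommand\Or{{\mathcal O}}
\newcommand\V{{\mathcal V}}
\newcommand\A{{\mathcal A}}
\newcommand\eps{\varepsilon}
\newcommand\Cst{(Const)\,}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The exact number of finite moments of the measure of level sets of stationary Gaussian fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
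\maketitle

\begin{abstract}
Let $X:\R^D\to\R$, $D\ge2$, be a stationary Gaussian field with $C^s$ paths whose spectrum is not contained in an algebraic hypersurface. We prove that the measure of its level sets has finite moments of every order smaller than
$\binom{(D+1)s+D}{D+1}-D$, and that this number cannot be increased. For fields that are only $C^1$ it equals $8$ in the plane and $32$ in space. The proof reduces the question to a sharp estimate for the sublevel sets of a random polynomial, which we obtain by bounding a log canonical threshold. The same estimate gives the critical order for fields $X:\R^D\to\R^d$, $d<D$, asymptotically in $s$.
\end{abstract}

\noindent\textit{Mathematics Subject Classification}: 60G15, 60G60, 14B05

\section{Introduction}

The formula of Kac \cite{Kac} and Rice \cite{Rice} gives the mean number of crossings of a level by a Gaussian process. In the sixties Cram\'er and Leadbetter \cite{CL} extended it to all the factorial moments. Their integrals are singular on the diagonal, and deciding when they converge became a problem of its own. For the second moment of a stationary process it was solved by Geman \cite{Ge}, and at an arbitrary level by Kratz and Le\'on \cite{KL}: one derivative is not enough, and a logarithmic condition must be added. Higher moments were studied by Belyaev \cite{Be} and by Cuzick \cite{Cu}, who found processes with a finite variance and an infinite third moment.

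For fields $X:\R^D\to\R^d$, Aza\"{\i}s and Le\'on \cite{AL} showed that a condition of Geman's type still governs the second moment when $D=d$. They also found that it disappears when $D>d$: for a non degenerate stationary $C^1$ field, the measure of the level set always has a finite second moment. It is natural to ask at which order the obstruction comes back.

For higher orders the literature provides sufficient conditions. The method of Nualart and Wschebor \cite{NW}, combined with Crofton's formula, gives all the moments for real valued $C^\infty$ fields \cite{AAGL}. Its refinement by Armentano, Aza\"{\i}s, Dalmao, Le\'on and Mordecki \cite{AADLM} reaches the order $s(s+1)/2-2$ for real valued $C^s$ fields. In any codimension, Gass and Stecconi \cite{GS} and Ancona and Letendre \cite{AnL} proved that a $C^s$ field with non degenerate jets has a finite moment of order $s$. None of these bounds improves with the dimension of the level set, and for $C^1$ fields none goes beyond the second moment.

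In this paper we determine the critical order for real valued stationary fields, in every dimension $D\ge2$ and for every integer smoothness $s\ge1$. Under a non degeneracy assumption on the spectrum, it is
\begin{equation}\label{e:P}
P(D,s):=\binom{(D+1)s+D}{D+1}-D .
\end{equation}
All the moments of smaller order are finite, and any moment of larger order can be infinite. Here are the first values.
\[
\begin{array}{c|rrr}
P(D,s)& s=1&s=2&s=3\\ \hline
D=2&8&54&163\\
D=3&32&327&1362\\
D=4&122&1998&11624
\end{array}
\]
When $s=1$ the moment of order $P(D,1)$ itself can be infinite. So the length of a level curve of a planar $C^1$ field always has seven moments, and Geman's obstruction reappears at the eighth. For fields with values in $\R^d$ we obtain less: the critical order is at most $P(D-d+1,s)$, and is equivalent to this number as $s\to\infty$.

The number \eqref{e:P} has a simple origin. With probability of order $\ell^{P(D,s)}$, a smooth field is as small as $\ell^{(D+1)s}$ on some ball of radius $\ell$. A $C^s$ ripple of that amplitude can have wavelength $\ell^{D+1}$, and it fills the ball with a level set of measure $1/\ell$. The difficulty is to show that nothing else is more likely. The field could be small on a thin and curved set, and there are many more such sets than balls. We show that a set which is not close to a hyperplane imposes extra conditions on the field, and that they outweigh the number of these sets. The extra conditions are found by reading the Taylor coefficients of a polynomial at two points of the set instead of one.

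Several ingredients come from earlier work. We use Musta\c t\u a's formula for the log canonical threshold \cite{Mu}. Bounding the codimension of a family of singularities through its tangent space is an idea of Varchenko \cite{Va}, and the analogue at one point of our determinant estimate is close to the inequality of de Fernex, Ein and Musta\c t\u a \cite{dFEM}. Basu, Guo, Zhang and Zorin-Kranich \cite{BGZZ} solved a related problem on sublevel sets in two variables. The number $8$ already occurs in a conjecture of Scala \cite{Sc} on the diagonal of $(\C^2)^n$. For vector valued fields we use the polynomial approximation method of Yomdin \cite{YC}.

Section \ref{s:real} states the main theorem and deduces it from an estimate for random polynomials. This estimate is proved in Section \ref{s:poly}. Section \ref{s:vect} treats fields from $\R^D$ to $\R^d$. The lemmas are proved in the appendix.

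\section{Random fields from $\R^D$ to $\R$}\label{s:real}

\subsection{Position of the problem}

We give the definitions for $X:\R^D\to\R^d$ with $n:=D-d\ge1$. Let $s\ge1$ be an integer. Our hypotheses are the following.
\begin{itemize}
\item[$(H_1)$] $X$ is centred, stationary and Gaussian, with $C^s$ paths.
\item[$(H_2)$] Its matrix spectral measure $\mu$ satisfies $\int g^*\,d\mu\,g>0$ for every non zero polynomial $g:\R^D\to\C^d$.
\end{itemize}
For a $C^\infty$ field, $(H_2)$ says that the derivatives at a point are jointly non degenerate. It holds as soon as the absolutely continuous part of $\mu$ has a positive definite density on a set of positive measure. For $d=1$ it says that no algebraic hypersurface contains the support of $\mu$.

Let $\sigma_n$ be the $n$-dimensional Hausdorff measure. We set
\[
\V(u,K):=\sigma_n\big(\{t\in K: X(t)=u\}\big),\qquad J(t):=\det\big(X'(t)X'(t)^\top\big)^{1/2}.
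\]
The Lebesgue measure of a set $B$ is $|B|$, and $\|\cdot\|_p$ is the norm of $L^p(\Omega)$. We write $(Const)$ for a positive constant that may vary from line to line.

\begin{theorem}\label{t:main}
Let $d=1$ and $D\ge2$.
\begin{enumerate}[label=(\alph*)]
\item Under $(H_1)$ and $(H_2)$, $\E\big(\V(u,K)^p\big)<\infty$ for every level $u$, every compact set $K$ and every real $0<p<P(D,s)$.
\item For every real $p>P(D,s)$ there is a field satisfying $(H_1)$ and $(H_2)$ such that $\E\big(\V(0,[0,1]^D)^p\big)=\infty$. If $s=1$, this is also true for $p=P(D,1)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some hypothesis like $(H_2)$ is needed, since a field that depends on one coordinate only is subject to Geman's condition. For isotropic fields it can be dropped from (a). Indeed, if it fails, $\mu$ is carried by finitely many spheres, the field is $C^\infty$, and \cite{AAGL} applies. We do not decide the case $p=P(D,s)$ when $s\ge2$.
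\end{remark}

\subsection{Finite moments}

The proof of (a) rests on the next estimate and on two lemmas.

\begin{proposition}\label{p:poly}
Let $D\ge2$, $k=s(D+1)$ and $S(t)=\sum_{|\alpha|\le k}\xi_\alpha t^\alpha$, where the $\xi_\alpha$ are independent standard normals. For every $\delta>0$ and $0<\eps\le1$,
\[
\Big\|\,\big|\{t\in[0,1]^D:|S(t)|\le\eps\}\big|\,\Big\|_{P(D,s)}\le\Cst\eps^{1/s-\delta}.
\]
\end{proposition}

\begin{lemma}\label{l:dec}
Assume $(H_1)$ and $(H_2)$, and let $k<l$ be integers. On an enlarged probability space there are independent standard Gaussian vectors $\xi_\alpha\in\R^d$, $|\alpha|\le k$, such that
\[
X=\sum_{|\alpha|\le k}\Phi_\alpha\xi_\alpha+R,\qquad \Phi_\alpha(t)=c_0\,t^\alpha I_d+O(|t|^l)\quad\mbox{as }t\to0 .
\]
Here $c_0>0$, the $\Phi_\alpha$ are smooth deterministic matrices, and the Gaussian field $R$ is independent of $\xi=(\xi_\alpha)$.
\end{lemma}

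\begin{lemma}\label{l:sing}
Assume $(H_1)$ and $(H_2)$. For every compact set $K$ and $\eta\ge0$,
\[
\E\,\sigma_n\big(\{t\in K: X(t)=u,\ J(t)\le\eta\}\big)\le\Cst\eta .
\]
\end{lemma}

Taking $\eta=0$, we may ignore the singular points of the level set, as is known from \cite{AAL}. By the implicit function theorem, the measure of the regular part in an open set is lower semicontinuous for the $C^1$ topology.

\begin{proof}[Proof of Theorem \ref{t:main} (a)]
By stationarity it is enough to consider one small open cube $Q$. Put $P=P(D,s)$ and $V(\eps)=|\{t\in Q:|X(t)-u|\le\eps\}|$. We first show that, for every $\delta>0$,
\begin{equation}\label{e:V}
\|V(\eps)\|_P\le\Cst\eps^{1/s-\delta}.
\end{equation}
Cut $Q$ into $O(\eps^{-D\delta})$ cubes of side $\eps^\delta$. By stationarity and Minkowski's inequality, we may replace $Q$ by $Q'=[0,\eps^\delta]^D$ and lose a factor $\eps^{-D\delta}$. Use Lemma \ref{l:dec} with $k=s(D+1)$ and $l\ge2/\delta$. The event $|\xi|>1/\eps$ is less likely than any power of $\eps$, and outside it $|X-c_0S-R|\le\Cst\eps$ on $Q'$. By Anderson's inequality \cite{An}, applied conditionally on $R$,
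\[
\P\Big(\max_{i\le P}|c_0S(t_i)+R(t_i)-u|\le\eta\Big)\le\P\Big(\max_{i\le P}|c_0S(t_i)|\le\eta\Big).
\]
Take $\eta=\Cst\eps$, integrate over $t_1,\dots,t_P\in Q'$ and use Proposition \ref{p:poly}. Since $\delta$ is arbitrary, this gives \eqref{e:V}.

\medskip\noindent\emph{The case $s\ge2$.} On a segment of $Q$ parallel to an axis, group the roots of $X-u$ into disjoint blocks of $s$ consecutive roots. If a block spans an interval of length in $(2^{-j-1},2^{-j}]$, then $|X-u|\le\|X\|_{C^s(Q)}2^{-js}$ on this interval, by Lagrange interpolation. The measure of a hypersurface is at most the sum of the measures of its $D$ coordinate projections, counted with multiplicity. Hence
\[
\V(u,Q)\le\Cst\Big(1+\sum_{j\ge0}2^j\,V\big(\|X\|_{C^s(Q)}2^{-js}\big)\Big).
\]
The norm $\|X\|_{C^s(Q)}$ has Gaussian tails. So the $j$th term is $O(2^{j\delta})$ in $L^P$ for every $\delta>0$, by \eqref{e:V}. It is $O(2^{-j/2})$ in $L^1$, because $X(t)$ has a bounded density. By H\"older's inequality the series converges in $L^p$ for $1\le p<P$.

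\medskip\noindent\emph{The case $s=1$.} Let $\phi$ be a smooth probability density supported in $[-1,1]$, and set $L_\eps=\eps^{-1}\int_Q\phi\big((X(t)-u)/\eps\big)dt$. The co-area formula and lower semicontinuity give
\begin{equation}\label{e:lt}
\V(u,Q)\le\sup_Q|X'|\cdot\liminf_{j\to\infty}L_{2^{-j}} .
\end{equation}
By \eqref{e:V}, $\|L_\eps-L_{2\eps}\|_P\le\Cst\eps^{-\delta}$. Since $(X(0),X'(0))$ is non degenerate and $Q$ is small,
\[
\Var\big(\lambda X(t)+\lambda'X(t')\big)\ge\Cst\big((\lambda+\lambda')^2+\lambda'^2|t-t'|^2\big).
\]
Fourier inversion and the bound $|\hat\phi(\eps\lambda)-\hat\phi(2\eps\lambda)|\le\Cst|\eps\lambda|^{1/4}$ then yield
\[
\E(L_\eps-L_{2\eps})^2\le\Cst\eps^{1/2}\int_{Q^2}|t-t'|^{-3/2}\,dt\,dt',
\]
and the integral is finite because $D\ge2$. By H\"older's inequality $L_{2^{-j}}$ converges in $L^p$ for every $p<P$. As $\sup_Q|X'|$ has all its moments, \eqref{e:lt} and Fatou's lemma finish the proof.
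\end{proof}

\subsection{Infinite moments}\label{s:inf}

\begin{proof}[Proof of Theorem \ref{t:main} (b)]
In view of Section \ref{s:vect} we allow any $d<D$, and we prove the statement with $P(q,s)$ in place of $P(D,s)$, where $q=D-d+1$. Set $k=s(q+1)$.

The coordinates of $X$ are independent. The fields $X_1,\dots,X_{d-1}$ and $Y_0$ have covariance $e^{-|t|^2/2}$, which ensures $(H_2)$, and
\[
X_d(t)=Y_0(t)+\sum_{j\ge1}b_j\lambda_j^{-s}Z_j(\lambda_jt).
\]
The $Z_j$ are independent copies of $Z(t)=\sum_{i\le D}(\xi_i\cos t_i+\xi_i'\sin t_i)$, with standard normal coefficients. If $\sum b_j<\infty$ and $\lambda_j\ge1$, the paths are $C^s$. Below, $\V$ is the measure of the zero set in $(0,1)^D$.

It is enough to prove the following claim. \emph{Let $Y$ be a partial sum of this series and let $b>0$. If the last coordinate is $Y(t)+b\lambda^{-s}Z(\lambda t)$, then $\E(\V^p)\to\infty$ as $\lambda\to\infty$.} Indeed, we then choose $b_j$ and $\lambda_j$ in turn so that the $j$th partial sum gives $\E(\V^p)>j$. By lower semicontinuity and Fatou's lemma, this inequality persists for the full series if the later $b_i$ are small enough.

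With positive probability, the common zeros of $X_1,\dots,X_{d-1}$ in $(0,1)^D$ contain the image of a smooth embedding $\chi$ of $[0,1]^q$. (For $d=1$ take $\chi$ affine.) By Fatou's lemma we may condition on these fields and fix $\chi$. Put
\[
a=b\lambda^{-s},\qquad \tilde Y=Y\circ\chi,\qquad V=|\{x\in[0,1]^q:|\tilde Y(x)|\le a\}| .
\]
The variables $Z(t)$ and $Z'(t)$ are independent and non degenerate. The Kac-Rice formula \cite{AAL}, conditionally on $Y$, gives $\E(\V\,|\,Y)\ge\Cst\lambda V$. By Jensen's inequality it remains to show that $\lambda^p\,\E(V^p)\to\infty$.

Cut $[0,1]^q$ into cubes of side $\ell$. Suppose that $\|\tilde Y\|_{C^k}$ is at most a large constant, and that $|\partial^\alpha\tilde Y|\le\ell^{k-|\alpha|}$ at the centre of a given cube for all $|\alpha|<k$. Then $|\tilde Y|\le\Cst\ell^k$ on this cube, and we choose $\ell$ of order $a^{1/k}$ so that this bound is at most $a$. We have $\sum_{|\alpha|<k}(k-|\alpha|)=\binom{k+q}{q+1}=P(q,s)+q$. So by \v Sid\'ak's inequality \cite{Si} the event has probability at least $\Cst\ell^{P(q,s)+q}$. The function $x\mapsto x^p$ is superadditive and $\lambda$ is of order $\ell^{-q-1}$, hence
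\[
\lambda^p\,\E(V^p)\ge\Cst\ell^{-(q+1)p}\,\ell^{-q}\,\ell^{qp}\,\ell^{P(q,s)+q}=\Cst\ell^{P(q,s)-p}.
\]
This proves the claim for $p>P(q,s)$.

Now let $s=1$ and $p=P(q,1)$. By Fatou's lemma,
\[
\liminf_{\lambda\to\infty}\lambda^p\,\E(V^p)\ge\Cst\int\det\Var\big(\tilde Y(x_1),\dots,\tilde Y(x_p)\big)^{-1/2}dx_1\cdots dx_p .
\]
List the monomials in $q$ variables by increasing degree, and let $k_i$ be the degree of the $i$th. If the points $x_i$ form a set of diameter $\ell$, Taylor's formula shows that the $i$th largest eigenvalue of the variance matrix is $O(\ell^{2k_i})$. There are $p+q$ monomials of degree at most $q+1$, and their degrees add up to $q(p+q)$. Removing $q$ monomials of degree $q+1$ leaves $k_1+\dots+k_p=q(p-1)$. So the integrand is at least $\Cst\ell^{-q(p-1)}$. Each dyadic range of $\ell$ contributes a constant, and the integral diverges.
\end{proof}

\section{Sublevel sets of polynomials}\label{s:poly}

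\subsection{Position of the problem}

This section proves Proposition \ref{p:poly}. We put
\[
k=s(D+1),\qquad N=\binom{k+D}{D},\qquad p=P(D,s)=sN-D .
\]
There are $N$ monomials of degree at most $k$, and $\sum_{|\alpha|\le k}\alpha_i=sN$ for each $i$.

Consider the affine space of the $(f,t_1,\dots,t_p)$, where $f$ is a polynomial of degree at most $k$ and $t_i\in\C^D$. Let $\mathfrak b$ be the ideal generated by $f(t_1),\dots,f(t_p)$. By Hironaka's theorem there is a resolution, defined over $\R$, on which $\mathfrak b$ and the Jacobian are locally monomials $\prod y_i^{b_i}$ and $\prod y_i^{k_i}$, up to units. The log canonical threshold of $\mathfrak b$ is $c=\min(k_i+1)/b_i$. We shall prove that
\begin{equation}\label{e:lct}
c\ge p/s .
\end{equation}

This implies the proposition. For $c'<c$, a change of variables shows that $(\max_i|f(t_i)|)^{-c'}$ is locally integrable on the real points. So, on a compact set, $\{\max_i|f(t_i)|\le\eps\}$ has volume $O(\eps^{c'})$. For fixed $t_1,\dots,t_p$ this is a symmetric convex set of polynomials. The Gaussian measure of such a set is at most a constant times the volume of its intersection with the unit ball, and Fubini's theorem concludes.

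We need some notation. For an algebraically closed field $\kappa\supset\C$, let $\Or_\kappa$ be the ring of Puiseux series $\sum_{j\ge0}c_j\tau^{j/e}$ with coefficients in $\kappa$. Its fraction field is algebraically closed. We write $\ord$ for the order in $\tau$ and call $c_0$ the \emph{residue}. A derivation of $\kappa$ over $\C$ acts on the coefficients, so it never lowers the order. We write $\Or$ when the field is taken large enough to contain all the coefficients in use.

A \emph{lattice} is the $\Or$-module generated by a basis of a finite dimensional vector space. Its \emph{index} $\ind$ is the order of the determinant of this basis with respect to the standard one, which for polynomials is the basis of monomials. If $\Lambda_1\subset\Lambda_2$, then $\ind\Lambda_1-\ind\Lambda_2\ge0$ is the length of $\Lambda_2/\Lambda_1$, normalised so that $\Or/\tau\Or$ has length one. Length is additive and does not increase under a surjection. In particular
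\[
\ind(\Lambda\cap\Lambda')+\ind(\Lambda+\Lambda')=\ind\Lambda+\ind\Lambda'.
\]
Let $\mathcal P$ be the lattice of polynomials in $x=(x_1,\dots,x_D)$ of degree at most $k$ with coefficients in $\Or$. For a vector $a$ with non negative entries, $|a|$ is their sum.

We use three lemmas. The first one bounds $c$ from above.

\begin{lemma}\label{l:jac}
Let $\mathbf x=(f,t_1,\dots,t_p)\in\Or^{N+Dp}$ and let $d_1,\dots,d_{N+Dp}$ be derivations of the coefficient field. Then $\ord\det(d_j\mathbf x_i)\ge c\,\min_i\ord f(t_i)$.
\end{lemma}

The second one provides a point at which this bound is attained, in a normal form.

\begin{lemma}\label{l:arc}
There exist algebraically closed fields $\C\subset\kappa_0\subset\dots\subset\kappa_D=\kappa$, a polynomial $f\in\mathcal P$ with coefficients in $\kappa_0[[\tau]]$, a point $y\in\kappa[[\tau]]^D$, integers $0=a_1\le\dots\le a_D$, and an affine map
\[
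\psi(x)=b+B_0\diag(\tau^{w_1},\dots,\tau^{w_D})\,x,
\]
with $b\in\kappa_0[[\tau]]^D$, $B_0\in GL_D(\kappa_0[[\tau]])$ and $w\in\N^D$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item The residues of $1,y_1,\dots,y_D$ are linearly independent over $\kappa_0$.
\item The coefficients of $y_i$ lie in $\kappa_i$. The coefficients of $y_i,\dots,y_D$ of order less than $a_i$ lie in $\kappa_{i-1}$. The coefficient $u_i$ of $\tau^{a_i}$ in $y_i$ is transcendental over $\kappa_{i-1}$.
\item Choose transcendence bases of the successive extensions, with $u_i$ in that of $\kappa_i/\kappa_{i-1}$, and consider the partial derivatives with respect to their union. Write $\partial_i=\partial/\partial u_i$, and let $\delta$ range over the derivatives with respect to the basis of $\kappa_0/\C$. The polynomials $\delta f$ generate a lattice $T$, and $N$ of them form a basis of it.
\item Put $h=f\circ\psi$ and $\nu=\ord h(y)$. Then $0<\nu<\infty$ and
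\begin{equation}\label{e:ext}
\ind T+p\,(|w|+|a|)\le c\,\nu .
\end{equation}
\end{enumerate}
\end{lemma}

One may think of $\tau$ as a small number. Then $f$ runs through a set of polynomials of volume $\tau^{\ind T}$. Each of them is as small as $\tau^\nu$ on the image by $\psi$ of a curved box with sides $\tau^{a_1},\dots,\tau^{a_D}$. By (a), this box is not close to a hyperplane.

The third lemma is a count of monomials.

\begin{lemma}\label{l:count}
Let $1\le q\le D-1$ and $r=D-q$. Put $N_l=\binom{l+D}{D}$, $b_l=\binom{l+q}{q}$ and $G=N_{k-1}+N_{k-3}+N_{k-5}+\cdots$. Then
\[
(r-1)(b_k+b_{k-1})+b_{k-2}+b_{k-3}+Dr\le G .
\]
\end{lemma}

\subsection{Proof of the inequality \eqref{e:lct}}

Suppose that $c<p/s$, and take the data of Lemma \ref{l:arc}. We write $h_i$ for $\partial h/\partial x_i$ and set $x_0=1$. In Steps 1 to 3 we build a lattice $\Lambda$ of polynomials such that
\begin{equation}\label{e:Lam}
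\tau^\nu\mathcal P\subset\Lambda,\qquad \delta h\in\Lambda,\qquad x_jh_i\in\Lambda,\qquad \ind\Lambda\ge N\nu-p\,|a|,
\end{equation}
for all $\delta$, all $1\le i\le D$ and all $0\le j\le D$.

If $a_D=0$, the residues of $y_1,\dots,y_D$ are algebraically independent over $\kappa_0$. Then $h\in\tau^\nu\mathcal P$, and $\Lambda=\tau^\nu\mathcal P$ works. So assume that $a_D>0$.

\medskip\noindent\textbf{Step 1: a critical point in the thinnest direction.}
Let $\gamma$ be the part of $y_D$ of order less than $a_D$, and expand
\[
h(y_1,\dots,y_{D-1},\gamma+Y)=\sum_jH_jY^j .
\]
The $H_j$ have coefficients in $\kappa_{D-1}$. For a rational $\theta\in[0,a_D]$ put $y^\theta=(y_1,\dots,y_{D-1},\gamma+\tau^\theta u_D)$. Since $u_D$ is transcendental over $\kappa_{D-1}$,
\[
\ord h(y^\theta)=\min_j\,(\ord H_j+j\theta),
\]
and for $\theta=a_D$ this minimum equals $\nu$. The matrix $(\partial_jy^\theta_i)$ is triangular, and its determinant has order $|a|-a_D+\theta$.

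Apply Lemma \ref{l:jac} to $f$ and to $p$ copies of $\psi(y^\theta)$ whose coefficient fields are independent over $\kappa_0$. As derivations take the $\partial_j$ of each copy and $N$ of the $\delta$ that give a basis of $T$. The Jacobian matrix is block triangular. With \eqref{e:ext} we get
\[
c\,\ord h(y^\theta)\le\ind T+p\,(|w|+|a|-a_D+\theta)\le c\,\nu-p\,(a_D-\theta).
\]
Let $\theta$ increase to $a_D$. Since $p/c>1$, the minimum at $\theta=a_D$ is attained by some $j\ge2$.

Thus $\tau^{-\nu}\sum_jH_j(\tau^{a_D}Y)^j$ has coefficients in $\Or_{\kappa_{D-1}}$, and its residue has degree at least two. Its derivative therefore has a root $Y_0\in\Or_{\kappa_{D-1}}$. Put
\[
z=(y_1,\dots,y_{D-1},\gamma+\tau^{a_D}Y_0),
\]
and let $e_D$ be the last basis vector. Then $z\equiv y$ modulo $\tau^{a_D}$, and
\begin{equation}\label{e:z}
h_D(z)=0,\qquad h(z+\tau^{a_D}U_De_D)\in\tau^\nu\Or[U_D],\qquad \partial_jz\in\tau^{a_j}\Or^D .
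\end{equation}

\medskip\noindent\textbf{Step 2: Taylor coefficients at one point.}
Let $U=(U_1,\dots,U_D)$ be indeterminates. For $g\in\Or_\kappa$ put $\hat g=\sum_{\beta\in\N^{D-1}}\partial^\beta g\,U^\beta/\beta!$. The map $g\mapsto\hat g$ is a ring homomorphism that fixes $\Or_{\kappa_0}$. Define
\[
\varphi=\hat z+\tau^{a_D}U_De_D\in\Or[[U]]^D .
\]
The column $\partial\varphi/\partial U_i$ is divisible by $\tau^{a_i}$. Its first $i-1$ entries vanish, and its $i$th entry is $\tau^{a_i}$ times a unit of $\Or[[U]]$.

Let $\Xi$ be the module of the $\xi\in\Or[[U]]^D$ such that $\partial\xi/\partial U_j$ is divisible by $\tau^{a_j}$ for every $j$. Equivalently, the coefficient of $U^\beta$ has order at least
\[
a(\beta):=\max\{a_j:\beta_j>0\},\qquad a(0):=0 .
\]
The module $\Xi$ contains $\varphi$, hence every vector of affine functions of $\varphi$ with coefficients in $\Or$. It also contains $\widehat{\delta z}$, because $\delta$ commutes with the $\partial_j$. Apply $g\mapsto\hat g$ to the first two relations in \eqref{e:z}, and to the image of the second one by $\delta$. We obtain
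\begin{gather}
h_D(\varphi)\in U_D\,\Or[[U]],\qquad h(\varphi)\in\tau^\nu\Or[[U]],\label{e:h}\\
(\delta h)(\varphi)+\widehat{\delta z}\cdot\nabla h(\varphi)\in\tau^\nu\Or[[U]].\label{e:dh}
\end{gather}

Give weight $1$ to $U_1,\dots,U_{D-1}$ and weight $2$ to $U_D$. Let $\A_l$ be the set of exponents of weight at most $l$, and let $[\,\cdot\,]_l\in\Or^{\A_l}$ be the corresponding truncation of a series. Consider the lattice
\[
M_l=\big[\tau^\nu\Or[[U]]+\Xi\cdot\nabla h(\varphi)\big]_l .
\]
By \eqref{e:dh}, it contains $[g(\varphi)]_l$ when $g=\delta h$, when $g=x_jh_i$, and when $g\in\tau^\nu\mathcal P$.

We now bound its index. By \eqref{e:h}, $[\xi\cdot\nabla h(\varphi)]_l$ depends only on the coefficients $\xi_{i,\beta}$ with $(i,\beta)$ in
\[
I_l=\{(i,\beta):i<D,\ \beta\in\A_l\}\cup\{(D,\beta):\beta\in\A_{l-2}\}.
\]
In these coordinates $\Xi$ becomes a lattice of index $\sum_{I_l}a(\beta)$. The vectors
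\[
\tau^{(a(\beta)-a_i)_+}\,U^\beta\,\frac{\partial\varphi}{\partial U_i},\qquad (i,\beta)\in I_l,
\]
belong to $\Xi$. Their products with $\nabla h(\varphi)$ are multiples of $\partial\big(h(\varphi)\big)/\partial U_i$, so they lie in $\tau^\nu\Or[[U]]$. Ordered by $i$ and then by $|\beta|$, these vectors form a triangular system whose diagonal entries have order $\max(a_i,a(\beta))$. Therefore
\begin{equation}\label{e:M}
\ind M_l\ge\nu\,\#\A_l-\sum_{(i,\beta)\in I_l}(a_i-a(\beta))_+ .
\end{equation}

\medskip\noindent\textbf{Step 3: two points.}
Let $\tilde\kappa$ be a copy of $\kappa$, independent of $\kappa$ over $\kappa_0$. The two fields are linearly disjoint over $\kappa_0$, since $\kappa_0$ is algebraically closed. Let $\tilde z$, $\tilde\varphi$ and $\tilde M_l$ be the corresponding copies. The polynomials $h$ and $\delta h$ are unchanged. Define
\[
\Theta(g)=\big([g(\varphi)]_k,\ [g(\tilde\varphi)]_{k-1}\big)
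\]
on the polynomials of degree at most $k$. We compute the determinant of $\Theta$.

We have $\varphi=z+B\diag(\tau^{a_1},\dots,\tau^{a_D})U+O(|U|^2)$ with $B\in GL_D(\Or)$. Let $\ell_D(x)$ be the last coordinate of $B^{-1}(x-z)$. Then
\[
\ell_D(\varphi)=\tau^{a_D}U_D+Q(U_1,\dots,U_{D-1})+\mbox{terms of weight at least }3,
\]
where $Q$ is a quadratic form. Let $\ell_0$ be the copy of $\ell_D$ attached to $\tilde z$.

By Lemma \ref{l:arc} (a) and linear disjointness, the residues of $1,\tilde z_1,\dots,\tilde z_D$ are linearly independent over $\kappa$. So $\ell_D(\tilde z)$ is a unit, and likewise $\ell_0(z)$ is a unit. Moreover $\ell_D(z)=\ell_0(\tilde z)=0$. Let $\ell_1,\dots,\ell_{D-1}$ be an $\Or$-basis of the affine forms that vanish at both $z$ and $\tilde z$. Then $\ell_0,\dots,\ell_D$ is an $\Or$-basis of all affine forms. Hence the products $\ell^\alpha=\ell_0^{\alpha_0}\cdots\ell_D^{\alpha_D}$, with $\alpha_0+\dots+\alpha_D=k$, form a basis of $\mathcal P$.

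Write $\alpha'=(\alpha_1,\dots,\alpha_{D-1})$. All the terms of $\ell^\alpha(\varphi)$ have weight at least
\[
|\alpha'|+2\alpha_D=k-\alpha_0+\alpha_D .
\]
So $[\ell^\alpha(\varphi)]_k=0$ if $\alpha_D>\alpha_0$. Symmetrically, $[\ell^\alpha(\tilde\varphi)]_{k-1}=0$ if $\alpha_D\le\alpha_0$. Thus $\Theta$ is block diagonal. In the first block, the $\alpha$ with $\alpha_D\le\alpha_0$ correspond bijectively to $(\alpha',\alpha_D)\in\A_k$. In the second, the other $\alpha$ correspond bijectively to $(\alpha',\alpha_0)\in\A_{k-1}$. In particular $\#\A_k+\#\A_{k-1}=N$.

The first block is block triangular when ordered by weight and then by $\alpha_D$. The parts of weight one of $\ell_1(\varphi),\dots,\ell_{D-1}(\varphi)$ have matrix $B'\diag(\tau^{a_1},\dots,\tau^{a_{D-1}})$ with $B'\in GL_{D-1}(\Or)$. Up to a unit, each diagonal block is $\tau^{a_D\alpha_D}$ times a symmetric power of this matrix. The second block has the same structure, with $\alpha_0$ in place of $\alpha_D$. Hence
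\[
\ord\det\Theta=\sum_\alpha\Big(\sum_{i=1}^{D-1}a_i\alpha_i+a_D\min(\alpha_0,\alpha_D)\Big).
\]
There are $N_{k-j}$ exponents with $\alpha_D\ge j$, and $N_{k-2j}$ with $\min(\alpha_0,\alpha_D)\ge j$. So $\sum_\alpha\min(\alpha_0,\alpha_D)=sN-G$, and
\begin{equation}\label{e:Th}
\ord\det\Theta=sN|a|-G\,a_D .
\end{equation}
The term $G\,a_D$ is what the second point gains.

Set $\Lambda=\Theta^{-1}(M_k\oplus\tilde M_{k-1})$. The inclusions in \eqref{e:Lam} hold by Step 2. By \eqref{e:M} and \eqref{e:Th},
\[
\ind\Lambda\ge N\nu-sN|a|+G\,a_D-\sum_{l\in\{k-1,k\}}\ \sum_{(i,\beta)\in I_l}(a_i-a(\beta))_+ .
\]
For $\theta\in(0,a_D)$ different from all the $a_j$, let $q=\#\{j:a_j<\theta\}$ and $r=D-q$. Then $1\le q\le D-1$. The condition $a(\beta)<\theta<a_i$ means that $i>q$ and that $\beta$ involves only $U_1,\dots,U_q$. So the double sum equals
\[
\int_0^{a_D}\big((r-1)(b_k+b_{k-1})+b_{k-2}+b_{k-3}\big)\,d\theta .
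\]
Since $\int_0^{a_D}r\,d\theta=|a|$, Lemma \ref{l:count} bounds it by $G\,a_D-D|a|$. This proves \eqref{e:Lam}.

\medskip\noindent\textbf{Step 4: back to the original coordinates.}
Put $w_0=0$ and $\rho=\sum_{0\le i<j\le D}|w_i-w_j|$. By the chain rule,
\[
(\delta f)\circ\psi=\delta h+\sum_{i\ge1,\,j\ge0}c_{ij}\,\tau^{w_j-w_i}x_jh_i,\qquad c_{ij}\in\Or .
\]
Let $\Lambda'$ be generated by $\Lambda$ and the polynomials $\tau^{w_j-w_i}x_jh_i$. Since $x_jh_i\in\Lambda$, we have $\ind\Lambda'\ge\ind\Lambda-\rho$.

Composition with $\psi$ maps $\mathcal P$ onto the lattice $\Gamma$ with basis $\tau^{\alpha\cdot w}x^\alpha$, where now $\alpha\in\N^D$ and $|\alpha|\le k$. It maps $T$ into $\Lambda'\cap\Gamma$. Using $\tau^\nu\mathcal P\subset\Lambda'$, we get
\begin{equation}\label{e:T}
\begin{split}
\ind T&\ge\ind(\Lambda'\cap\Gamma)-\ind\Gamma=\ind\Lambda'-\ind(\Lambda'+\Gamma)\\
&\ge\ind\Lambda-\rho-\sum_{|\alpha|\le k}\min(\nu,\alpha\cdot w).
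\end{split}
\end{equation}

Relabel so that $w_1\le\dots\le w_D$. For the $D$ monomials $x_D^{k-1}x_j$, $1\le j\le D$, bound the minimum by $\nu/s+(1-1/s)\,\alpha\cdot w$. For the others bound it by $\alpha\cdot w$. Then
\[
\sum_{|\alpha|\le k}\min(\nu,\alpha\cdot w)\le sN|w|+\frac{D\nu}s-\frac{D(k-1)w_D+|w|}s .
\]
Moreover
\[
\frac{D(k-1)w_D+|w|}s\ge\sum_i2i\,w_i=\rho+D|w| .
\]
Indeed, by linearity it suffices to check this for $w=(0,\dots,0,1,\dots,1)$ with $j<D$ zeros. There it reads $D(D+1)-j/s\ge D(D+1)-j(j+1)$.

Inserting these bounds and \eqref{e:Lam} in \eqref{e:T} gives
\[
\ind T\ge N\nu-p|a|-(sN-D)|w|-\frac{D\nu}s=\frac ps\,\nu-p\,(|a|+|w|).
\]
With \eqref{e:ext} this yields $c\ge p/s$, a contradiction. So \eqref{e:lct} holds, and Proposition \ref{p:poly} is proved.\qed

\section{Random fields from $\R^D$ to $\R^d$, $d<D$}\label{s:vect}

Let $p^*(D,d,s)$ be the supremum of the $p$ such that $\E(\V(u,K)^p)<\infty$ for all $u$, all compact $K$ and all fields satisfying $(H_1)$ and $(H_2)$. Theorem \ref{t:main} says that $p^*(D,1,s)=P(D,s)$. In general the leading term depends only on the dimension $n=D-d$ of the level set.

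\begin{theorem}\label{t:vect}
We have $p^*(D,d,s)\le P(n+1,s)$ for every $s$. As $s\to\infty$,
\[
p^*(D,d,s)\sim P(n+1,s)\sim\frac{(n+2)^{n+2}}{(n+2)!}\,s^{n+2}.
\]
\end{theorem}

For a set $I$ of coordinates, let $\pi_I$ be the projection on these coordinates. We put
\[
W_q(\eps)=\sum_{\#I=q}\big|\pi_I\{t\in[0,1]^D:|X(t)-u|\le\eps\}\big|,
\]
so that $W_q=0$ for $q>D$. For a dyadic $\rho$, let $M(A,\rho)$ be the number of dyadic cubes of side $\rho$ that meet the set $A$. The proof uses two lemmas.

\begin{lemma}\label{l:proj}
Assume $(H_1)$ and $(H_2)$ with $s>d$. For integers $q\ge n+1$ and $s'\ge1$,
\[
\|W_q(\eps)\|_{P(q,s')}\le\Cst\eps^{(1-d/s)/s'} .
\]
\end{lemma}

\begin{lemma}\label{l:cov}
Let $F:[0,1]^e\to\R^d$ be $C^s$, and let $\rho'<\rho\le1$ be dyadic, with $\rho\|F\|_{C^s}$ smaller than a constant depending on $e$, $d$ and $s$. Put $E(\rho)=\{|F|\le\rho^{s-1}\}$ and
\[
\Sigma_q(\rho)=\sum_Q\sum_{\#I=q}|\pi_I(Q\cap E(\rho))|,
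\]
where $Q$ runs over the dyadic cubes of side $\rho$. If $A\subset\{|F|\le\rho^{s-1}/2\}$, then for every integer $0\le v\le e$,
\[
\rho'^{\,v}M(A,\rho')\le\Cst\Big(\rho^{v}M(A,\rho)+(\rho/\rho')^e\rho^{-1}\Sigma_{v+1}(\rho)\Big).
\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{t:vect}]
The upper bound was proved in Section \ref{s:inf}. For the lower bound fix $\gamma\in(0,1)$ and set
\[
s'=\Big\lfloor\frac{s-d-1}{1+\gamma D}\Big\rfloor,\qquad s''=\Big\lfloor\frac{s-d-1}{D+1+1/\gamma}\Big\rfloor,\qquad p=P(n+1,s').
\]
For large $s$ we have $P(n+2,s'')\ge p$. By Lemma \ref{l:proj}, the variable
\[
\Delta(\rho)=\rho^{-1-\gamma D}\,W_{n+1}(\rho^{s-1})+\rho^{-D-1-1/\gamma}\,W_{n+2}(\rho^{s-1})
\]
is then bounded in $L^p$, uniformly in $\rho\le1$.

Fix a large integer $L$ and put $m=Lp+d$. Let $\varrho$ be a small dyadic number and $\rho_j=\varrho^j$. Let $Z$ be the level set in $[0,1]^D$ and $\V$ its measure. By Lemma \ref{l:sing}, outside an event of probability $O(\varrho^{Lp})$ we have $\|X-u\|_{C^s}\le\varrho^{-1/2}$, and the part of $Z$ where $J\le\varrho^{Lp}$ has measure at most $1$. We work outside this event.

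At a point where $J>\varrho^{Lp}$, the smallest singular value of $X'$ is much larger than the oscillation of $X'$ on a cube of side $\rho_m$. In such a cube $Z$ lies in a Lipschitz graph of dimension $n$. Hence $\V\le1+\Cst\rho_m^nM(Z,\rho_m)$. Lemma \ref{l:cov}, applied $m-1$ times with $F=X-u$ and $v=n$, gives
\[
\V\le\Cst\varrho^{-D}\Big(1+\sum_{1\le j<m}\rho_j^{-1}\Sigma_{n+1}(\rho_j)\Big).
\]

Now $\Sigma_{n+1}(\rho_j)=\sum_I\int M(E(\rho_j)_x,\rho_j)\,dx$, where $E(\rho_j)_x$ is the fibre of $\pi_I$ over $x$. In each non empty fibre apply Lemma \ref{l:cov} with $v=0$, from the scale $\rho_{\lceil\gamma j\rceil}$ down to $\rho_j$, and bound the first covering number trivially. Integrating in $x$, we obtain
\[
\Sigma_{n+1}(\rho_j)\le\Cst\varrho^{-D}\Big(\rho_j^{-\gamma D}W_{n+1}(\rho_j^{s-1})+\sum_{\gamma j\le i<j}\rho_i^{-D-1}W_{n+2}(\rho_i^{s-1})\Big).
\]
In the last sum $\rho_j^{-1}\le\rho_i^{-1/\gamma}$. Therefore
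\[
\V\le\Cst\varrho^{-2D}\Big(1+\sum_{1\le j<m}\Delta(\rho_j)\Big).
\]
Markov's inequality gives $\P(\V>\varrho^{-L})\le\Cst\varrho^{(L-2D)p}$. As $L$ is arbitrary, $p^*(D,d,s)\ge P(n+1,s')$. Let $s\to\infty$ and then $\gamma\to0$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{l:dec}]
By $(H_2)$ and finite dimensionality, the restriction of $\mu$ to a large ball is positive definite on the polynomials of degree at most $l$. Let $Y$ be the part of $X$ with spectrum in this ball. It is smooth and independent of $X-Y$. The vector $\eta$ of its Taylor coefficients at $0$, up to order $l$, is non degenerate. So for small $c_0$ we can write $\eta=c_0\xi+\xi'$, where $\xi$ is standard and independent of $\xi'$ and of $X-Y$, all variables being jointly Gaussian. Put $\Phi_\alpha(t)=\Cov(X(t),\xi_\alpha)=\Cov(Y(t),\xi_\alpha)$. Its Taylor coefficients are $\Cov(\eta_\beta,\xi_\alpha)=c_0\mathbf 1_{\alpha=\beta}I_d$. Gaussian regression on $(\xi_\alpha)_{|\alpha|\le k}$ gives the result.
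\end{proof}

\begin{proof}[Proof of Lemma \ref{l:sing}]
We may take for $K$ a small cube around $0$. By Lemma \ref{l:dec} with $k=0$, we have $X=\Phi_0\xi+R$ with $\Phi_0$ invertible on $K$. Put $F=\Phi_0^{-1}(u-R)$. The level set is $\{F=\xi\}$, and on it $X'=-\Phi_0F'$. Condition on $R$ and let $J_F$ be the Jacobian of $F$. Since $\xi$ has a bounded density, the co-area formula bounds the expectation by
\[
\Cst\int_KJ_F\,\mathbf 1_{\{J_F\le(Const)\eta\}}\,dt\le\Cst\eta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:jac}]
We may assume that the determinant is not zero. Then the coordinates of $\mathbf x$ are algebraically independent over $\C$, and by properness $\mathbf x$ lifts to an $\Or$-point of the resolution. Let $y_i\in\Or$ be its local coordinates there. We have $\ord d_jy_i\ge\ord y_i$. By the chain rule, the determinant has order at least
\[
\sum_i(k_i+1)\ord y_i\ge c\sum_ib_i\ord y_i=c\,\min_i\ord f(t_i).\qedhere
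\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:arc}]
Musta\c t\u a's formula \cite{Mu} says that $c$ is the minimum over $m\ge1$ of $1/m$ times the codimension of
\[
\{(f,t_1,\dots,t_p)\bmod\tau^m:\ f(t_i)\equiv0\mbox{ for all }i\}
\]
in $(\C[\tau]/\tau^m)^{N+Dp}$, and that this minimum is attained. Take the generic point of a component of codimension $cm$. Complete it to power series, using new indeterminates as the coefficients of order at least $m$.

For a family $x$ of series and a field $F$, let $\cd(x/F)$ be the supremum, over the finite subfamilies of its coefficients, of their number minus their transcendence degree over $F$. Our point has $\cd=cm$ over $\C$. Let $\kappa_0$ be the algebraic closure of the field generated by the coefficients of $f$. Additivity of the transcendence degree gives
\[
cm\ge\cd(f/\C)+\sum_i\cd(t_i/\kappa_0).
\]
Let $t$ be the $t_i$ with the smallest term, and $\nu=\ord f(t)\ge m$. Then
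\[
\cd(f/\C)+p\cd(t/\kappa_0)\le c\nu .
\]
Also $\nu<\infty$. Otherwise the constant term of $f$ would be determined by the other series, and $\cd$ would be infinite.

Modulo $\tau^l$, the $\delta f$ span over $\kappa_0$ a space whose dimension is the transcendence degree of the coefficients of $f$ of order less than $l$. As this holds for every $l$, the $\delta f$ generate a lattice $T$ with $\ind T\le\cd(f/\C)$. A basis can be extracted from the generators, since $\kappa_0[[\tau]]$ is a local ring.

Suppose that $1$ and the residues of the coordinates of $t$ are linearly dependent over $\kappa_0$. An invertible affine change over $\kappa_0$ then makes one coordinate divisible by $\tau$, and dividing it by $\tau$ lowers $\cd$ by one. This process must stop. Put the linear part of the resulting map in Smith normal form, and absorb the right-hand factor in the point. We get $t=\psi(y)$, with property (a) and with $\cd(y/\kappa_0)=\cd(t/\kappa_0)-|w|$.

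Finally, given $\kappa_{i-1}$, let $a_i$ be the lowest order at which a coordinate of $y$ not yet chosen has a coefficient outside $\kappa_{i-1}$. It exists because $\cd$ is finite. Renumber so that this coordinate is $y_i$, and let $\kappa_i$ be the algebraic closure of the field generated over $\kappa_{i-1}$ by its coefficients. Then (b) holds, the $a_i$ are non decreasing, and $a_1=0$ by (a). The first $a_i$ coefficients of $y_i$ are algebraic over $\kappa_0$ and the coefficients of $y_1,\dots,y_{i-1}$. So $|a|\le\cd(y/\kappa_0)$, and \eqref{e:ext} follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:count}]
If $r=1$, then $N_{k-1}\ge b_{k-1}+b_{k-2}+b_{k-3}$ and $b_{k-1}\ge D$, which is enough.

Let $r\ge2$. For $l\ge D$ we have $b_l\le2^{-r}N_l$. Also $k-1\ge D$ and $N_k\le2N_{k-1}$. Hence
\[
(r-1)(b_k+b_{k-1})+b_{k-2}\le\big(3(r-1)+1\big)2^{-r}N_{k-1}\le N_{k-1}.
\]
If $k\ge6$, the $Dr$ monomials $x_i^2x_j$ with $i>q$ are counted by $N_{k-3}$ and not by $b_{k-3}$. So $b_{k-3}+Dr\le N_{k-3}$, and we are done. If $k\le5$, then $s=1$ and $(D,r)$ is $(3,2)$, $(4,2)$ or $(4,3)$. The inequality then reads $20\le24$, $60\le86$ and $41\le86$.
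\end{proof}

\begin{proof}[Proof of Lemma \ref{l:proj}]
Fix $I$, write $x=\pi_I(t)$, and put $p=P(q,s')$. We argue as for \eqref{e:V}. At the cost of a factor $\eps^{-D\delta}$ we work in a cube of side $\eps^\delta$, on which $X=c_0S(x)+R+O(\eps)$. Here the $d$ coordinates of $S$ are independent standard Gaussian polynomials of degree $s'(q+1)$ in $x$. The monomials in the other variables have been put into $R$. Condition on $R$ and set $K=1+\|R\|_{C^s}$.

If $x$ belongs to the projection, then $c_0S(x)$ lies in the $O(\eps)$-neighbourhood $\Omega_x$ of the image of the fibre by $u-R$. The fibre has dimension at most $d-1$. Cut it into $O\big((K/\eps)^{(d-1)/s}\big)$ cubes on which $R$ is within $O(\eps)$ of its Taylor polynomial of degree $s-1$. The image of each such polynomial lies in an algebraic hypersurface of $\R^d$ of bounded degree. By Wongkew's theorem \cite{Wo}, the $\eps$-neighbourhood of such a hypersurface meets a ball of radius $\sigma\ge\eps$ in a volume $O(\eps\sigma^{d-1})$. So a Gaussian vector with variance $\sigma^2I_d$ and any mean falls in $\Omega_x$ with probability at most
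\[
\Cst K\min(1,\eps'/\sigma),\qquad \eps'=\eps^{1-(d-1)/s}.
\]

Given $x_1,\dots,x_p$, order them so that each has the largest conditional variance $\sigma_j^2$ of $S_1(x_j)$, given the earlier ones, among the remaining points. Successive conditioning bounds the probability that all the $x_j$ belong to the projection by $\Cst K^p\prod_j\min(1,\eps'/\sigma_j)$. With this order $S_1(x_i)=\sum_{j\le i}c_{ij}\zeta_j$, where the $\zeta_j$ are independent standard normals and $|c_{ij}|\le\sigma_j$. Hence
\[
\prod_j\min(1,\eps'/\sigma_j)\le\Cst\P\Big(\max_j|S_1(x_j)|\le\eps'\Big).
\]
Integrate over the $x_j$ and over $R$, and apply Proposition \ref{p:poly} with $(q,s')$ in place of $(D,s)$. For small $\delta$, the losses are absorbed by replacing $d-1$ by $d$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l:cov}]
A compact semialgebraic set $B$ of bounded complexity satisfies Vitushkin's inequality (see \cite{YC}), in the form
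\[
M(B,\rho')\le\Cst\sum_I\rho'^{\,-\#I}\,|\pi_IB|,\qquad |\pi_\emptyset B|:=1 .
\]
To see this, translate the grid at random, which changes $M$ by a bounded factor. Each cube that meets $B$ has a face of minimal dimension that meets $B$. This face contains a connected component of $B\cap\pi_I^{-1}(x)$, for some $I$ and some node $x$ of the grid of $\R^I$. Each fibre has a bounded number of components, and it remains to take expectations.

Now let $Q$ be a cube of side $\rho$ that meets $A$, and let $g$ be a Taylor polynomial of degree $s-1$ of $F$ on $Q$. The set $B=\{t\in Q:|g(t)|\le\frac34\rho^{s-1}\}$ satisfies $A\cap Q\subset B\subset E(\rho)$. The terms with $\#I\le v$ contribute $O\big((\rho/\rho')^v\big)$. The others are at most $(\rho/\rho')^e\rho^{-v-1}\max_{\#I=v+1}|\pi_IB|$. Multiply by $\rho'^{\,v}$ and sum over $Q$.
\end{proof}

\end{document}
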